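\documentclass[12pt,prd]{revtex4}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dv}{\operatorname{div}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{The mass formula for quasi-black holes at finite redshift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quasi-black hole is the limit of a family of static bodies on which the
lapse function tends to zero. Its mass formula was derived in that limit,
assuming bounded proper mass and curvature. We prove a quantitative version
that holds for each member of the family. Let the lapse be at most
$\varepsilon$ on the matter, and let the trace of the stresses be at most
$w\geq1$ times the nonnegative energy density. Then the surface term
$\kappa A/4\pi$ is at most $[(1+2w)\varepsilon+O(\varepsilon^2)]M$, with an
explicit bound for finite $\varepsilon$, and the rest of the mass $M$ belongs
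to the outer electric field. We need no symmetry, no bound on the curvature
or the proper mass, and no restriction on the charge distribution. Thin shells
show that the coefficient cannot be smaller than $1+w$. It follows that a
quasi-black hole of any shape, with charge of one sign and bounded $w$, is
extremal. We also prove the sharp bound $z\leq 2w/(1-\eta^2)$ on the least
redshift of a body whose ratio of charge density to energy density is at most
$\eta<1$, and a sharp nonspherical counterpart of Andr\'easson's inequality
for charged spheres.
\end{abstract}

\maketitle

\section{Introduction}

A neutral static body with moderate stresses cannot have an arbitrarily large
surface redshift. A charged body can. There are families of regular charged
configurations in which the lapse function tends to zero throughout the
matter, and their limits are known as quasi-black holes \cite{qbh,review}.
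Lemos and Zaslavskii \cite{mass} showed that these limits obey Smarr's formula
\cite{smarr}, $M=\kappa A/4\pi+\varphi_{\rm h}Q$, in the absence of
surrounding matter. Here $\kappa$, $A$ and $\varphi_{\rm h}$ are the surface
gravity, area and electric potential of the quasihorizon, and $Q$ is the
charge. The first term comes from surface stresses that diverge in the limit.
It is absent for extremal objects, whose mass is then electromagnetic. The
derivation assumes that the proper mass and the curvature stay bounded, and
that the outer metric tends to that of a black hole. Corrections to the
formula are estimated in order of magnitude, with constants that depend on the
family.

The formula was later extended to rotating bodies \cite{rot}, and the black
hole limit has been analyzed for particular kinds of matter, such as rotating
fluids \cite{meinel,basso} and electrically counterpoised dust \cite{hutten}.
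For general matter, the results that force a quasi-black hole to be extremal
use spherical symmetry. These are the theorem of \cite{qbh} and the sharp
inequality of Andr\'easson \cite{andreasson}. Without symmetry, Shiromizu and
Yoshino \cite{sy}, following Lindblom and Masood-ul-Alam \cite{lm}, used the
positive mass theorem to bound the redshift of neutral fluid stars. That bound
excludes the quasi-black hole regime, which can be reached only when the
electric field is included.

Here we treat charged bodies of arbitrary shape, before any limit is taken.
The main result, Eq.~(\ref{main}) below, bounds the fraction of the mass
contained in the term $\kappa A/4\pi$ by an explicit function of two numbers:
the boundary lapse, and the largest ratio of stress to energy density. The
proof compares (i) the surface term and (ii) the total mass with the
electrical capacitance of the body. Comparison (i) follows from the maximum
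principle. Comparison (ii) follows from the positive mass theorem, applied
with a vector field built for the purpose. Other choices of this field give
sharp bounds on how much charge a body needs in order to reach a given
redshift. As far as we know, none of these bounds was available for
nonspherical charged bodies.

\section{Metric form and positivity of the mass for static charged bodies}

\subsection{Metric form and definition of the configurations}
\label{setting}

We put $G=c=1$ and write the metric as
\begin{equation}
ds^2=-N^2dt^2+g_{ik}\,dx^idx^k\,,\qquad N>0\,.
\end{equation}
A slice $\Sigma$ of constant $t$ is assumed to be connected, orientable and
without boundary, and to consist of a compact set and one asymptotically flat
end. The symbols $\nabla$, $\Delta$, $\dv$ and $R$ denote the gradient,
Laplacian, divergence and scalar curvature of $g_{ik}$. The electromagnetic
field is purely electric, with $E=-\nabla\varphi/N$. For the remaining matter,
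let $\rho$ be the energy density, $P$ the sum of the three principal
pressures, and $\rho_{\rm e}$ the charge density, all measured by static
observers. Of the Einstein-Maxwell equations we use only
\begin{equation}
R=16\pi\rho+2|E|^2\,,\qquad
\Delta N=N|E|^2+4\pi N(\rho+P)\,,\qquad
\dv E=4\pi\rho_{\rm e}\,.
\label{field}
\end{equation}
At infinity we assume the usual expansions, which may be differentiated twice,
\begin{equation}
N=1-\frac Mr+O(r^{-2})\,,\quad
\varphi=\frac Qr+O(r^{-2})\,,\quad
g_{ik}=\Big(1+\frac{2M}r\Big)\delta_{ik}+O(r^{-2})\,.
\end{equation}

The fields are smooth, except possibly across finitely many disjoint smooth
closed surfaces, or shells. There $g_{ik}$, $N$ and $\varphi$ are continuous
in Gauss coordinates and smooth up to each side. The densities may have
delta-like parts on the shells, and (\ref{field}) then includes the
corresponding junction conditions \cite{israel}. Inequalities between
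densities are meant to hold for these parts too.

The matter has compact support, $\rho$ does not vanish identically, and
\begin{equation}
\rho\geq0\,,\qquad P\leq w\rho
\label{ec}
\end{equation}
for some number $w\geq0$. The dominant energy condition gives (\ref{ec}) with
$w=3$, and collisionless particles have $w=1$. A bound of this type is assumed
in \cite{mass} for the inner region, and we impose it on the shells as well.
We denote by $N_{\rm B}$ the maximum of $N$ on the support of the matter, and
suppose $N_{\rm B}<1$. Since $N$ is subharmonic outside the matter, $N<1$
everywhere. By a quasi-black hole we mean a family of such configurations with
$N_{\rm B}\to0$. No convergence of the geometry is required.

\subsection{Positivity of the mass in terms of a vector field}

Let $Y$ be a bounded vector field, Lipschitz up to each side of the shells,
with $Y=O(r^{-2})$. Define
\begin{equation}
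\cR[Y]=\frac R8-\dv Y-|Y|^2\,,\qquad
F[Y]=\lim_{r\to\infty}\frac1{2\pi}\oint_{S_r}Y\cdot n\,dA\,,
\end{equation}
where $n$ points toward infinity, and suppose that the limit exists. We will
use the following fact repeatedly: if $\cR[Y]\geq0$, then
\begin{equation}
M\geq F[Y]\,,\quad\text{with strict inequality unless $\cR[Y]\equiv0$.}
\label{pmt}
\end{equation}
This is the positive mass theorem with a vector field of Mantegazza and
Oronzio \cite{mo}, in the form given by McCormick \cite{mc}. We recall
McCormick's argument to make clear that shells are allowed.

Since $R\geq0$, there is a positive solution of $\Delta u=Ru/8$ with
$u=1-m/(2r)+o(r^{-1})$. The metric $u^4g_{ik}$ has zero scalar curvature and
mass $M-m$, and its mean curvatures on the two sides of each shell agree. A
complete asymptotically flat three-metric of nonnegative scalar curvature has
nonnegative mass \cite{schoen,witten}, and this remains true in the presence
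of such junctions \cite{miao,shitam}. Hence $m\leq M$. Now integrate
\begin{equation}
\dv\,(u\nabla u-u^2Y)=|\nabla u-uY|^2+u^2\,\cR[Y]
\end{equation}
over $\Sigma$. The flux at infinity is $2\pi(m-F[Y])$, and (\ref{pmt})
follows.

\section{The mass formula for the generic static case at finite redshift}
\label{generic}

In this section we take $w\geq1$, which is no loss since (\ref{ec}) remains
true when $w$ is increased. We choose a regular value $\varepsilon$ of $N$
with
\begin{equation}
N_{\rm B}<\varepsilon<\frac{3}{1+2w}\,.
\label{range}
\end{equation}
By Sard's theorem, $\varepsilon$ can be as close to $N_{\rm B}$ as we like.
The smooth surface $\cB=\{N=\varepsilon\}$, which may have several components,
encloses the matter and plays the role of the quasihorizon. The outer region
$\Omega=\{N>\varepsilon\}$ is electrovacuum. It is connected, because the
subharmonic function $N$ would have an interior maximum in any bounded
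component. The unit normal $n$ to $\cB$ points into $\Omega$.

\subsection{The various masses}

\subsubsection{Inner and surface mass}

Let $A$ be the area of $\cB$, and let $\kappa$ be the average of $|\nabla N|$
over $\cB$. This is the quantity that becomes the surface gravity in
\cite{mass}. Integrating the second equation in (\ref{field}) over the inner
region gives
\begin{equation}
\frac{\kappa A}{4\pi}=M_{\rm matter}
+\frac1{4\pi}\int_{N<\varepsilon}N|E|^2\,dV\,,\qquad
M_{\rm matter}=\int N(\rho+P)\,dV\,.
\label{inner}
\end{equation}
Thus $\kappa A/4\pi$ is the Tolman mass inside $\cB$. It comprises both the
inner mass and the surface mass of \cite{mass}, so we do not have to separate
them.

\subsubsection{Outer mass and total mass}

In $\Omega$ we have $\Delta N=N|E|^2=-\dv(\varphi E)$. Therefore
\begin{equation}
M=\frac{\kappa A}{4\pi}+M_{\rm out}\,,\qquad
M_{\rm out}=\frac1{4\pi}\int_\Omega N|E|^2\,dV
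=\frac1{4\pi}\oint_\cB\varphi\,E\cdot n\,dA\,.
\label{split}
\end{equation}
If $\varphi$ has a constant value $\varphi_{\rm h}$ on $\cB$, then
$M_{\rm out}=\varphi_{\rm h}Q$. Equation (\ref{split}) is only Gauss's
theorem. The problem is to find how $M$ is shared between the two terms.

\subsection{Comparison of the masses with the capacitance}

\subsubsection{The capacitance}

A static test potential $f$ in $\Omega$ obeys
\begin{equation}
\dv\,(N^{-1}\nabla f)=0\,.
\label{test}
\end{equation}
Let $\sigma$ be the solution that equals $1$ on $\cB$ and vanishes at
infinity. Then $0<\sigma<1$ in $\Omega$, and $\sigma=C/r+o(r^{-1})$, where
$C>0$ is the electrical capacitance of $\cB$. The corresponding charge
distribution on $\cB$ is
\begin{equation}
d\nu=\frac{|\nabla\sigma|}{4\pi N}\,dA\,.
\end{equation}
If $f=f_0/r+o(r^{-1})$ solves (\ref{test}), the field
$N^{-1}(f\nabla\sigma-\sigma\nabla f)$ has no divergence and no flux at
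infinity. This gives $f_0=\oint_\cB f\,d\nu$.

The potential $\varphi$ solves (\ref{test}). By (\ref{field}), so does the
combination
\begin{equation}
\mu=\tfrac12\,(1+\varphi^2-N^2)=\frac Mr+O(r^{-2})\,,
\label{mu}
\end{equation}
familiar from electrostatic uniqueness proofs \cite{simon}. Taking
$f=\sigma,\varphi,\mu$ in turn, we obtain
\begin{equation}
C=\oint_\cB d\nu\,,\qquad Q=\oint_\cB\varphi\,d\nu\,,\qquad
2M=(1-\varepsilon^2)\,C+\oint_\cB\varphi^2\,d\nu\,.
\label{moments}
\end{equation}

\subsubsection{Upper bound on the surface term}

Fix a point of $\cB$, and let $\varphi_0$ be the potential there. The function
\begin{equation}
h=\mu-\varphi_0\varphi-\tfrac12\,(1-\varepsilon^2-\varphi_0^2)\,\sigma
\end{equation}
solves (\ref{test}), vanishes at infinity, and equals
$\frac12(\varphi-\varphi_0)^2$ on $\cB$. By the maximum principle, $h\geq0$ in
$\Omega$. Since $h$ vanishes at the chosen point, $n\cdot\nabla h\geq0$ there.
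The derivatives of $\varphi$ cancel in this inequality. As the point was
arbitrary, we find
\begin{equation}
\varepsilon\,|\nabla N|\leq\tfrac12\,(1-\varepsilon^2-\varphi^2)\,|\nabla\sigma|
\qquad\text{on }\cB\,.
\label{point}
\end{equation}
In particular $\varphi^2<1-\varepsilon^2$ on $\cB$. Integrating (\ref{point})
and using (\ref{moments}) gives
\begin{equation}
\frac{\kappa A}{4\pi}\leq\frac12\oint_\cB(1-\varepsilon^2-\varphi^2)\,d\nu
=(1-\varepsilon^2)\,C-M\,.
\label{stepone}
\end{equation}
No energy condition has been used so far.

\subsubsection{Lower bound on the total mass}
\label{lower}

We now show that $M$ cannot be much smaller than $C$. Put
$\varepsilon_1=(1+2w)\varepsilon/3$, so that
$\varepsilon\leq\varepsilon_1<1$. Fix a constant $\sigma_0>1$ and define
\begin{equation}
\mathbf a=\nabla\ln N\,,\qquad \mathbf b=\nabla\ln(\sigma_0-\sigma)\,,\qquad
\theta=\Big(1-\frac{\varepsilon_1}N\Big)^3\,.
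\end{equation}
We apply (\ref{pmt}) to
\begin{equation}
Y=\begin{cases}
\nabla N/(3\varepsilon_1+N)\,, & N\leq\varepsilon_1\,,\\[2pt]
\frac14\,(\mathbf a+\theta\,\mathbf b)\,, & N\geq\varepsilon_1\,.
\end{cases}
\label{Y}
\end{equation}
The two expressions agree at $N=\varepsilon_1$, so $\dv Y$ has no delta-like
term there.

For $N\leq\varepsilon_1$ we have $\dv Y+|Y|^2=\Delta N/(3\varepsilon_1+N)$,
and hence
\begin{equation}
\cR[Y]=|E|^2\Big(\frac14-\frac N{3\varepsilon_1+N}\Big)
+2\pi\Big(\rho-\frac{2N(\rho+P)}{3\varepsilon_1+N}\Big)\,.
\label{Rin}
\end{equation}
The first bracket is nonnegative because $N\leq\varepsilon_1$. By (\ref{ec}),
the second is at least $(1+2w)(\varepsilon-N)\rho/(3\varepsilon_1+N)$. This is
nonnegative because $N<\varepsilon$ on the matter. The charge density does not
appear.

For $N\geq\varepsilon_1$ there is no matter, and (\ref{field}) and
(\ref{test}) give
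\begin{equation}
\frac R8=\frac{|E|^2}4\,,\qquad
\dv\mathbf a=|E|^2-|\mathbf a|^2\,,\qquad
\dv\mathbf b=\mathbf a\cdot\mathbf b-|\mathbf b|^2\,.
\end{equation}
Write $\dot\theta=N\,d\theta/dN$, so that $\nabla\theta=\dot\theta\,\mathbf a$.
The electric field cancels from $\cR[Y]$, and we are left with
\begin{equation}
16\,\cR[Y]=3|\mathbf a|^2-2(3\theta+2\dot\theta)\,\mathbf a\cdot\mathbf b
+\theta(4-\theta)|\mathbf b|^2\,.
\label{Rout}
\end{equation}
With $x=\varepsilon_1/N$ we have $\theta=(1-x)^3$ and
$3\theta+2\dot\theta=3(1-x)^2(1+x)$. The determinant of the quadratic form
(\ref{Rout}) is therefore
\begin{equation}
3\theta(4-\theta)-(3\theta+2\dot\theta)^2=12\,x^3(1-x)^3\geq0\,.
\end{equation}
Thus $\cR[Y]\geq0$ everywhere.

At infinity, $\mathbf a\cdot n\sim M/r^2$ and
$\mathbf b\cdot n\sim C/(\sigma_0r^2)$, so that
$F[Y]=M/2+(1-\varepsilon_1)^3C/(2\sigma_0)$. Using (\ref{pmt}) and letting
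$\sigma_0\to1$, we conclude that
\begin{equation}
M\geq\Big(1-\frac{1+2w}3\,\varepsilon\Big)^3\,C\,.
\label{steptwo}
\end{equation}

\subsection{The mass formula}

\subsubsection{The formula}

Eliminating $C$ between (\ref{stepone}) and (\ref{steptwo}) gives the main
result. {\em For every configuration of Sec.~\ref{setting} with $w\geq1$, and
every regular value $\varepsilon$ of the lapse in the range (\ref{range}),}
\begin{equation}
M=\frac{\kappa A}{4\pi}+M_{\rm out}\,,\qquad
0\leq\frac{\kappa A}{4\pi}\leq\delta\,M\,,\qquad
\delta=\frac{1-\varepsilon^2}{\big[1-\frac13(1+2w)\varepsilon\big]^3}-1\,.
\label{main}
\end{equation}
For fixed $w$ one has $\delta=(1+2w)\varepsilon+O(\varepsilon^2)$. So the
outer electric field carries at least the fraction $1-\delta$ of the mass, and
by (\ref{inner}) the matter contributes at most $\delta M$. This holds for any
shape, topology and number of bodies, and for charges of either or both signs.

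The result also controls the stresses of a non-extremal family. If
$\kappa A/4\pi\geq kM$ for a fixed $k>0$, then either $\varepsilon_1\geq1$ or
$\delta\geq k$. In both cases
\begin{equation}
1+2w\geq\frac{3}{\varepsilon}\,\big[1-(1+k)^{-1/3}\big]\,.
\label{blowup}
\end{equation}
Hence, when $\rho\geq0$, a surface term can survive in the limit only if the
largest ratio of stress to energy density grows at least like $1/\varepsilon$.

\subsubsection{Electric potential and charge}

In \cite{mass} the potential is shown to become uniform on the quasihorizon
when the electric field stays bounded. We can obtain a statement of this kind
without that assumption. From (\ref{stepone}) and (\ref{steptwo}),
\begin{equation}
\frac1C\oint_\cB(1-\varepsilon^2-\varphi^2)\,d\nu
\leq2\,\big[1-(1-\varepsilon_1)^3\big]\leq2(1+2w)\,\varepsilon\,.
\end{equation}
The integrand is positive by (\ref{point}). So $|\varphi|$ tends to $1$ in the
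mean on $\cB$ for any quasi-black hole with bounded $w$.

Now suppose that the charge has one sign, say $\rho_{\rm e}\geq0$. The maximum
principle gives $\varphi\geq0$, so $0\leq\varphi<1$ on $\cB$. Then
(\ref{moments}) and (\ref{steptwo}) give
\begin{equation}
Q\geq\oint_\cB\varphi^2d\nu=2M-(1-\varepsilon^2)\,C\geq(1-\delta)M\,.
\end{equation}
On the other hand, (\ref{moments}) and the Cauchy-Schwarz inequality give
$2M\geq(1-\varepsilon^2)C+Q^2/C\geq2\sqrt{1-\varepsilon^2}\,Q$. Therefore
\begin{equation}
1-\delta\leq\frac QM\leq\frac1{\sqrt{1-\varepsilon^2}}\,,
\label{extremal}
\end{equation}
and we may let $\varepsilon$ decrease to $N_{\rm B}$ here. {\em A quasi-black
hole of any shape, with charge of one sign and bounded $w$, is extremal:
$|Q|/M\to1$.}

\subsubsection{Example: the charged thin shell}
\label{shell}

Join a flat ball of radius $r_0$ to a Reissner-Nordstr\"om exterior. Let
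$N=\varepsilon$ and $\varphi=\Phi=Q/r_0$ on the shell, so that
$2M/r_0=1+\Phi^2-\varepsilon^2$. The surface densities, marked by hats, are
\begin{equation}
\hat\rho=\frac{1-\varepsilon}{4\pi r_0}\,,\qquad
\hat\rho+\hat P=\frac{M/r_0-\Phi^2}{4\pi r_0\,\varepsilon}\,,\qquad
\hat\rho_{\rm e}=\frac\Phi{4\pi r_0}\,.
\end{equation}
For any $w>0$ and $\varepsilon\leq1/(1+2w)$ we can impose $\hat P=w\hat\rho$
by choosing
\begin{equation}
\Phi^2=(1-\varepsilon)\,[1-(1+2w)\varepsilon]\,.
\label{shellphi}
\end{equation}
Then $M=r_0(1-\varepsilon)(1-w\varepsilon)$. Letting $\cB$ approach the shell
from outside, we find
\begin{equation}
\frac{\kappa A}{4\pi}=\frac{(1+w)\,\varepsilon}{1-w\varepsilon}\,M\,,\qquad
1-\frac{Q^2}{M^2}=w(2+w)\,\varepsilon^2+O(\varepsilon^3)\,.
\label{shellmass}
\end{equation}
Thus the order in $\varepsilon$ in (\ref{main}) is optimal, and its leading
coefficient is within a factor of two of the best possible one. Keeping
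$w\varepsilon$ fixed shows that the rate in (\ref{blowup}) is optimal too.

\subsubsection{Example: a quasi-black hole with unbounded proper mass}

Equation (\ref{inner}) gives at once $M_{\rm matter}\leq(1+w)\varepsilon M_0$,
where $M_0=\int\rho\,dV$ is the proper mass. An estimate of this kind is what
removes the inner mass in \cite{mass}. It cannot replace (\ref{main}), because
$M_0/M$ need not stay bounded.

To see this, take the Reissner-Nordstr\"om solution with
$Q^2=M^2/(1-\varepsilon^2)$ outside $r_0=M/(1-\varepsilon^2)$. At $r_0$ it has
$N=\varepsilon$, $dN/dr=0$ and $dr/dl=\varepsilon$, where $l$ is proper radial
distance. Continue it inward with $N=\varepsilon$, $dr/dl=\varepsilon$ and
$E=0$. This region is filled with radial strings of density
$\rho=(1-\varepsilon^2)/(8\pi r^2)$, with $P=-\rho$, and the junction at $r_0$
carries only charge. At $r_0/2$ attach a flat ball by a shell with
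$\hat\rho=-\hat P=(1-\varepsilon)/(2\pi r_0)$. The dominant energy condition
holds everywhere, yet the strings alone have proper mass $M/(4\varepsilon)$.
This example also attains the upper bound in (\ref{extremal}).

\subsubsection{Surrounding matter}

The formula of \cite{mass} allows for matter outside the quasihorizon. Suppose
that the body lies in $\{N<\varepsilon\}$, and that there is also smooth,
neutral, compactly supported matter in $\Omega$ with $|P|\leq\rho$. Put
$M_{\rm out}^{\rm matter}=\int_\Omega N(\rho+P)\,dV$, which is now a third
term in (\ref{split}).

In both regions of (\ref{Y}) the new matter adds at least
$\pi(\rho-P)\geq0$ to $\cR[Y]$, so (\ref{steptwo}) is unchanged. Since now
$\dv(N^{-1}\nabla\mu)=-4\pi N(\rho+P)\leq0$, we still have $h\geq0$, and
(\ref{point}) is unchanged. Green's identity becomes
$M=\oint_\cB\mu\,d\nu+\int_\Omega(1-\sigma)N(\rho+P)\,dV$. Repeating the step
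that led to (\ref{stepone}), we obtain
$\kappa A/4\pi\leq\delta M+M_{\rm out}^{\rm matter}$.

\section{Beyond the mass formula: the approach to extremality}

More can be said when something is known about the charge density. In this
section there is no surrounding matter, $w\geq0$ is arbitrary, and
$\varepsilon=N_{\rm B}$.

\subsection{A family of vector fields}

For constants $a_\pm>0$, define
\begin{equation}
u_\pm=a_\pm+N\mp\varphi\,,\qquad
Y_\pm=\frac{\nabla u_\pm}{u_\pm}\mp\frac E2
\end{equation}
wherever $u_\pm>0$. For $a_\pm=1$, the average of $Y_+$ and $Y_-$ is
$\nabla\ln\sqrt{u_+u_-}$. It corresponds to the conformal factor used by
Ruback and Masood-ul-Alam \cite{ruback,masood} to prove uniqueness of the
Reissner-Nordstr\"om solution. The fields $\mp E/2$ alone give the
Gibbons-Hull inequality \cite{gh,mc}. We need unequal and variable weights.

From (\ref{field}),
\begin{equation}
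\Delta u_\pm=\pm E\cdot\nabla u_\pm+4\pi N(\rho+P\pm\rho_{\rm e})\,.
\label{upm}
\end{equation}
It follows that $\cR_\pm=\cR[Y_\pm]$ vanishes in electrovacuum:
\begin{equation}
\frac{\cR_\pm}{2\pi}=\rho\pm\rho_{\rm e}
-\frac{2N}{u_\pm}\,(\rho+P\pm\rho_{\rm e})\,,\qquad
M-F[Y_\pm]=\frac{a_\pm-1}{a_\pm+1}\,(M\pm Q)\,.
\label{Rpm}
\end{equation}
For a function $0\leq\lambda\leq1$, the field $Y=\lambda Y_++(1-\lambda)Y_-$
satisfies
\begin{equation}
\cR[Y]=\lambda\cR_++(1-\lambda)\cR_-+\lambda(1-\lambda)|D|^2
-\nabla\lambda\cdot D\,,\qquad D=Y_+-Y_-\,.
\label{mix}
\end{equation}

In the next two subsections we take $a_\pm=1$. Then $Y_+$ and $Y_-$ have the
same leading term at infinity, and $F[Y]=M$ for every $\lambda$. By
(\ref{pmt}), it is impossible to have $\cR[Y]\geq0$ with $\cR[Y]\not\equiv0$.
With the abbreviations
\begin{equation}
t=1-N\,,\qquad s=1-(1+2w)N\,,
\end{equation}
Eqs.~(\ref{ec}) and (\ref{Rpm}) give
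\begin{equation}
\cR_\pm\geq\frac{2\pi}{u_\pm}\,
\big[(s\mp\varphi)\rho\pm(t\mp\varphi)\rho_{\rm e}\big]\,.
\label{Rlow}
\end{equation}

\subsection{Sharp bound on the redshift of undercharged matter}

Let $|\rho_{\rm e}|\leq\eta\rho$ with $\eta<1$, the charge being of either or
both signs. We show that $s\leq\eta^2t$ at $N=\varepsilon$. Suppose the
contrary. Increasing $\eta$ slightly, we may take $\eta>0$. Since $s-\eta^2t$
decreases with $N$, it is positive for all $N\leq\varepsilon$. The situation
is symmetric under reversal of all charges, so it suffices to check the
inequalities below for $\varphi\geq0$.

First, for $N\leq\varepsilon$ and $0\leq\varphi\leq\eta t$, Eq.~(\ref{Rlow})
gives
\begin{equation}
\frac{\cR_++\cR_-}2\geq
\frac{2\pi}{u_+u_-}\big[(s(1+N)-\varphi^2)\rho-2N\varphi\rho_{\rm e}\big]
\geq\frac{2\pi(1+N)}{u_+u_-}\,(s-\eta^2t)\,\rho\,.
\label{small}
\end{equation}
Second, for $\varphi\geq0$,
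\begin{equation}
\cR_-\geq\frac{2\pi}{u_-}\,\big[(1-\eta)\varphi+s-\eta t\big]\,\rho\,.
\label{large}
\end{equation}
The bracket in (\ref{large}) increases with $\varphi$ and decreases with $N$.
At $N=\varepsilon$, $\varphi=\eta(1-\varepsilon)$ it equals $s-\eta^2t>0$.
Hence there is a number $0<\varphi_1<\eta(1-\varepsilon)$ such that the
bracket is positive whenever $N\leq\varepsilon$ and $\varphi\geq\varphi_1$.

We pass from the first choice to the second by means of
\begin{equation}
q(N,\varphi)=\frac\varphi\mu=\frac{2\varphi}{1+\varphi^2-N^2}\,.
\end{equation}
In the wedge $|\varphi|<t$, the function $q$ increases from $-1$ to $1$ with
$\varphi$, and it increases with $N$ when $\varphi>0$. A direct calculation
gives
\begin{equation}
D=\frac{2N\varphi\,\nabla N+(1-N^2-\varphi^2)\nabla\varphi}{Nu_+u_-}
=\frac{2\mu^2}{Nu_+u_-}\,\nabla q\,.
\label{D}
\end{equation}
Put $q_1=q(\varepsilon,\varphi_1)$ and
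$q_0=q(\varepsilon,\eta(1-\varepsilon))$, so that $0<q_1<q_0<1$. In the wedge,
let $\lambda$ be a smooth nonincreasing function of $q$ with
$\lambda(-q)=1-\lambda(q)$, equal to $1/2$ for $|q|\leq q_1$ and to $0$ for
$q\geq q_0$. Extend it by $0$ for $\varphi\geq t$ and by $1$ for
$\varphi\leq-t$. Each of $Y_\pm$ is then used only where $u_\pm>2N$. By
(\ref{D}), the last two terms of (\ref{mix}) are nonnegative.

At a point of the matter with $\varphi\geq0$ we have $\lambda\leq1/2$, and the
first two terms of (\ref{mix}) equal
\begin{equation}
2\lambda\,\frac{\cR_++\cR_-}2+(1-2\lambda)\,\cR_-\,.
\end{equation}
If $\lambda>0$, the point is in the wedge and $q<q_0$. For $N\leq\varepsilon$
one has $q(N,\eta t)=2\eta/(1+N+\eta^2t)\geq q_0$. So $\varphi<\eta t$, and
(\ref{small}) applies. If $\lambda<1/2$, then $\varphi\geq\varphi_1$, since
otherwise $q(N,\varphi)\leq q(\varepsilon,\varphi)<q_1$. So the bracket in
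(\ref{large}) is positive. Thus $\cR[Y]\geq0$, with strict inequality where
$\rho>0$, and this is a contradiction.

We restate the conclusion in terms of $z=1/N_{\rm B}-1$, the least redshift at
infinity of light emitted by the matter. {\em If (\ref{ec}) holds and
$|\rho_{\rm e}|\leq\eta\rho$ with $\eta<1$, then}
\begin{equation}
z\leq\frac{2w}{1-\eta^2}\,.
\label{redshift}
\end{equation}
The shell (\ref{shellphi}) has $\eta=\Phi/(1-\varepsilon)$, and it gives
equality for every $w>0$ and $0\leq\eta<1$. For $\eta=0$ and a perfect fluid,
(\ref{redshift}) is the bound of \cite{sy}. Along a quasi-black hole family
with bounded $w$, the supremum of $|\rho_{\rm e}|/\rho$ must therefore come
within $O(\varepsilon)$ of $1$ or exceed it.

\subsection{Sharp bound on the electric potential}

Now let $\rho_{\rm e}\geq0$, with no upper bound, and let $\Phi$ be the
maximum of $\varphi$. Suppose that $\Phi^2<st$ at $N=\varepsilon$. Then
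$\Phi<1-\varepsilon$, and $u_\pm>0$ everywhere. The matter takes its values in
the rectangle $0<N\leq\varepsilon$, $0\leq\varphi\leq\Phi$. On this rectangle
the function
\begin{equation}
\frac{(t+\varphi)\,u_+}{(t-\varphi)\,u_-}=1+\frac{4N\varphi}{1-(N+\varphi)^2}
\end{equation}
is nondecreasing in both variables. Choose a constant $\lambda\geq1/2$ such
that $\lambda/(1-\lambda)$ is its value at the corner $(\varepsilon,\Phi)$.

In the lower bound for $\lambda\cR_++(1-\lambda)\cR_-$ given by (\ref{Rlow}),
the coefficient of $\rho_{\rm e}$ is then nonnegative. The coefficient of
$2\pi\rho$ is
\begin{equation}
1-2(1+w)N\Big(\frac\lambda{u_+}+\frac{1-\lambda}{u_-}\Big)\,.
\end{equation}
It decreases with $N$. It is also nonincreasing in $\varphi$, because
$\lambda\geq1/2$ and $u_+\leq u_-$. At the corner it is a positive multiple of
$(t+\Phi)(s-\Phi)+(t-\Phi)(s+\Phi)=2(st-\Phi^2)>0$. Once more $\cR[Y]\geq0$
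and $\cR[Y]\not\equiv0$, a contradiction. {\em Hence, if (\ref{ec}) holds and
$\rho_{\rm e}\geq0$,}
\begin{equation}
\Phi^2\geq(1-\varepsilon)\,[1-(1+2w)\varepsilon]\,.
\label{potential}
\end{equation}

The shell (\ref{shellphi}) gives equality. For $w=1$ and a spherical body of
radius $r_0\geq M$ with all its charge on the surface, (\ref{potential}) is
equivalent to Andr\'easson's inequality
$\sqrt M\leq\sqrt{r_0}/3+\sqrt{r_0/9+Q^2/(3r_0)}$ \cite{andreasson}. For
spheres with interior charge his result is the stronger one, since then
$\Phi>Q/r_0$.

Equation (\ref{potential}) fixes the best leading coefficient in the mass
formula for conductors. Let the matter lie in a compact region with smooth
boundary and connected exterior, on which $\varphi=\Phi>0$ is constant. The
charge then sits on the boundary and is nonnegative. The argument that gave
(\ref{moments}), applied to this boundary with its capacitance $C'$, yields
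$Q=\Phi C'$ and $2M\leq(1+\Phi^2)C'$. Therefore
\begin{equation}
M_{\rm matter}=M-\Phi Q\leq\frac{1-\Phi^2}{1+\Phi^2}\,M
\leq\big[(1+w)\varepsilon+O(\varepsilon^2)\big]M\,.
\label{conductor}
\end{equation}
By (\ref{shellmass}), the coefficient $1+w$ cannot be improved.

\subsection{The optimal order of $M-Q$}

Finally, let $0\leq\rho_{\rm e}\leq\rho$, $0\leq P\leq w\rho$ and
$4(1+w)\varepsilon\leq1$. Then $\varphi\geq0$, and the maximum principle
applied to (\ref{upm}) with the lower sign gives $N+\varphi\leq1$. Take
$a_+=1+2(1+w)\varepsilon$ and $a_-=1/2$. Both $u_\pm$ are positive, and on the
matter $2N/u_+\leq1/(2+w)$ and $2N/u_-\leq4\varepsilon$. Hence (\ref{Rpm})
gives
\begin{align}
\frac{\cR_+}{2\pi}&\geq\frac{\rho+(1+w)\rho_{\rm e}}{2+w}\geq\rho_{\rm e}\,,\\
\frac{\cR_-}{2\pi}&\geq[1-4(1+w)\varepsilon](\rho-\rho_{\rm e})
-4w\varepsilon\rho_{\rm e}\geq-4w\varepsilon\rho_{\rm e}\,.
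\end{align}
The constant $\lambda$ with $\lambda/(1-\lambda)=4w\varepsilon$ thus makes
$\cR[Y]\geq0$. Equations (\ref{pmt}) and (\ref{Rpm}) now give
$(M-Q)/3\leq4w\varepsilon\,(M+Q)(a_+-1)/(a_++1)$. The choice $Y=E/2$ gives the
Gibbons-Hull inequality $M\geq Q$. Altogether,
\begin{equation}
0\leq\frac{M-Q}{M+Q}\leq12\,w(1+w)\,\varepsilon^2\,.
\label{second}
\end{equation}
The shell of Sec.~\ref{shell} meets these hypotheses, and (\ref{shellmass})
shows that the power of $\varepsilon$ is optimal.

\section{Conclusions: Electromagnetic mass and other discussions}

\subsection{The Abraham-Lorentz electron}

It was observed in \cite{mass} that an extremal quasi-black hole resembles an
Abraham-Lorentz electron, in that its supporting stresses do not contribute to
its mass. By (\ref{main}), this property requires neither extremality nor a
regular limit as a hypothesis. Every isolated static body that obeys the
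dominant energy condition, and has redshift at least $z$ throughout its
matter, has all but a fraction $7/z+O(z^{-2})$ of its mass in its outer
electric field. Extremality is then a consequence, by (\ref{extremal}), when
the charge has one sign.

\subsection{Other discussions}

The bounds (\ref{redshift}) and (\ref{potential}) are attained, and
(\ref{conductor}) has the best leading coefficient. In the general bound
(\ref{main}) we have determined the optimal order in $\varepsilon$, but not
the optimal coefficient, which lies between $1+w$ and $1+2w$. For charges of
both signs we have shown that the mass becomes electromagnetic and that
$|\varphi|$ approaches $1$ in the mean, but not that $|Q|/M$ approaches $1$.
Deciding that question may require the components of Einstein's equations that
are not contained in (\ref{field}). Matter without compact support, magnetic
fields and rotation have not been treated here.

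\end{document}
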